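\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pq}{\mathbb{P}_{\xi}}
\newcommand{\Eq}{\mathbb{E}_{\xi}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tbm}{\tau^{\mathrm{bm}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\title{Exit times from cones for the random walk in time-inhomogeneous random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

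\begin{center}
\begin{minipage}{12cm}
\begin{center}\textbf{Abstract}\end{center}
Let a random walk in $\R^d$, $d\geq2$, have step laws which form an i.i.d.\ sequence in time and are centred only on average. For almost every environment we find the tail asymptotics of its exit time from an arbitrary Lipschitz cone, and we construct the quenched harmonic function and the walk conditioned to stay in the cone. The tail exponent depends only on the cone and on two covariance matrices. In a convex cone, any random drift that moves the boundary strictly increases the exponent, whereas in a non-convex cone it can decrease it. The main step is a uniqueness theorem for harmonic functions in a cone translated along a Brownian path.

\bigskip

\textbf{Keywords}: Random walk in a cone; random environment; exit time; quenched harmonic function; persistence exponent; ordered random walks.\\
\textbf{Mathematics Subject Classification}: Primary 60G50; 60K37; secondary 60J65.
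\end{minipage}
\end{center}

\section{Introduction and main results}\label{s1}

Let $\xi=(\mu_n,n\geq1)$ be an i.i.d.\ sequence of random probability measures on $\R^d$, $d\geq2$, with law $\mathbf P$. We call $\xi$ the \textit{environment}. Once $\xi$ is fixed, draw independent vectors $X_1,X_2,\dots$, with $X_n$ distributed according to $\mu_n$, and put $S_0:=0$, $S_n:=X_1+\dots+X_n$. This is the \textit{random walk in time-inhomogeneous random environment} (RWRE). The quenched law is $\Pq$, and its average over the environment is the annealed law $\mathbb P$. The three expectations are $\mathbf E$, $\Eq$ and $\mathbb E$. For an open cone $K$, we study the exit time
$$\tau_x:=\inf\{n\geq0:x+S_n\notin K\}.$$

Without an environment, this problem is well understood. DeBlassie \cite{DeB87} and Ba\~nuelos and Smits \cite{BS97} found the tail of the exit time of Brownian motion. For centred i.i.d.\ steps, Denisov and Wachtel \cite{DW15} constructed a harmonic function $V$ and proved that the tail of $\tau_x$ is asymptotic to a multiple of $V(x)n^{-p/2}$, with the Brownian exponent $p/2$. They weakened the assumptions in \cite{DW19,DW24}. Ordered walks had been treated by Eichelsbacher and K\"onig \cite{EK08}, and there are versions for walks with a constant drift \cite{GR16} and with stable steps \cite{CDPW24}.

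For the RWRE, the known results are one-dimensional. When every $\mu_n$ is centred, Hong and Liang \cite{HL22} built a quenched harmonic function on the half-line and the conditioned walk; see Denisov, Sakhanenko and Wachtel \cite{DSW18} for general independent centred steps. When the $\mu_n$ are centred only on average, the quenched mean of $S_n$ is as large as its standard deviation. In this case Mallein and Mi\l{}o\'s \cite{MM18} proved, under exponential moment assumptions, that the quenched probability of staying positive is $n^{-\gamma+o(1)}$ for some $\gamma>1/2$. Theirs is the work closest to the present one.

In this paper we determine the quenched tail of $\tau_x$ in all dimensions, with a random drift allowed. Apart from cases which reduce to dimension one, to our knowledge not even the existence of an exponent was known.

We assume that $K$ is a \textit{Lipschitz cone}. This means that $K$ is open, $\emptyset\neq K\neq\R^d$, $\rho K=K$ for all $\rho>0$, and
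\begin{equation}\label{cone}
\Cc:=\{z\in\R^d:K+z\subset K\}\quad\text{has non-empty interior}.
\end{equation}
Equivalently, in suitable coordinates $K$ is the region above the graph of a positively homogeneous Lipschitz function. Proper open convex cones are Lipschitz cones (with $\Cc=\overline K$), and so are the complements of their closures. For a positive definite matrix $M$, let $p(M)=p(K,M)>0$ be the degree of the positive homogeneous function on $K$ that vanishes on $\partial K$ and is harmonic for Brownian motion with covariance $M$. By \cite{BS97}, this Brownian motion, started at $x\in K$, stays in $K$ until time $T$ with probability
\begin{equation}\label{BS}
(c(x)+o(1))\,T^{-p(M)/2},\qquad c(x)>0.
\end{equation}

On the walk we assume that
\begin{equation}\label{centred}
\mathbb E|X_1|^2<\infty,\qquad \mathbb EX_1=0,\qquad Q:=\mathbf E[\Cov_\xi(X_1)]\ \text{is positive definite}.
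\end{equation}
The covariance matrix $A$ of the random drift $\Eq X_1$ may be degenerate. The annealed covariance of $X_1$ is $\Sigma:=Q+A$. Let $B$ and $W$ be independent Brownian motions from the origin, with covariances $Q$ and $A$. We regard $W$ as a part of the environment, so that under $\Pq$ the path $W$ is frozen and $B$ is a Brownian motion. Fix $x_0\in K$ and put
$$\tbm:=\inf\{t\geq0:x_0+B_t+W_t\notin K\}.$$
We shall see that the quenched tail of $\tbm$ has an exponent $\gamma$. Our moment assumption is
\begin{equation}\label{moment}
\mathbb E|X_1|^r<\infty\quad\text{for some } r>\max\{2,2\gamma\}.
\end{equation}
Set $b:=\min\{r,3\}$. The vectors $\Eq X_n$ are i.i.d.\ and centred, with a finite moment of order $b\in(2,3]$. By the strong invariance principle (see Einmahl \cite{Ein87}), after enlarging the probability space we can, and do, choose $W$ such that
\begin{equation}\label{strong}
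\Eq S_n-W_n=O(n^{1/b}),\qquad\mathbf P\text{-a.s.}
\end{equation}

Our first result describes the exit time and the conditioned walk.

\begin{theorem}\label{main}
Assume \eqref{cone} and \eqref{centred}. There is a constant $\gamma=\gamma(K,Q,A)$ such that
\begin{equation}\label{gamma}
\Pq(\tbm>T)=T^{-\gamma+o(1)}\quad\text{as }T\to\infty,\qquad\mathbf P\text{-a.s.}
\end{equation}
If \eqref{moment} also holds, then for almost every environment there is a function $V:\{0,1,\dots\}\times K\to[0,\infty)$ with the following properties.

$(1)$ $V$ is quenched harmonic: for all $m\geq0$ and $x\in K$,
$$V(m,x)=\Eq\left[V(m+1,x+X_{m+1});\ x+X_{m+1}\in K\right].$$
Moreover, $V(0,\cdot)>0$ on $x_*+\Cc$ for some $x_*\in K$ depending on the environment.

$(2)$ For every $x\in K$,
$$\lim_{n\to\infty}\frac{\Pq(\tau_x>n)}{\Pq(\tbm>n)}=V(0,x).$$
In particular, $\Pq(\tau_x>n)=n^{-\gamma+o(1)}$ whenever $V(0,x)>0$.

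$(3)$ Let $V(0,x)>0$. For each $m$, the law of $(S_j,j\leq m)$ under $\Pq(\,\cdot\mid\tau_x>n)$ converges in total variation to its law under
$$\frac{V(m,x+S_m)}{V(0,x)}\,\one_{\{\tau_x>m\}}\,d\Pq .$$
Furthermore, for every bounded Lipschitz function $f$,
$$\Eq\Big[f\Big(\frac{x+S_n}{\sqrt n}\Big)\,\Big|\,\tau_x>n\Big]-\Eq\Big[f\Big(\frac{x_0+B_n+W_n}{\sqrt n}\Big)\,\Big|\,\tbm>n\Big]\longrightarrow0.$$
\end{theorem}

The second result compares $\gamma$ with the annealed exponent $p(\Sigma)/2$, and with the exponent $p(Q)/2$ of the walk without drift. Let $\Lambda$ be the largest eigenvalue of $Q^{-1}\Sigma$, and let $\ran A$ be the range of $A$.

\begin{theorem}\label{compare}
Assume \eqref{cone} and \eqref{centred}.

$(1)$ We have $p(\Sigma)/2\leq\gamma\leq\Lambda\,p(\Sigma)/2$. The first inequality is strict if $\ran A\not\subset\partial K$.

$(2)$ Let $K$ be convex. If $\ran A\not\subset\partial K$, then $\gamma>\max\{p(Q),p(\Sigma)\}/2$. Otherwise $\gamma=p(Q)/2=p(\Sigma)/2$.

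$(3)$ For every $d\geq6$, there are a Lipschitz cone $K$ and matrices $Q,A$ for which $\gamma<p(Q)/2$.
\end{theorem}

\begin{remark}
Take $d$ independent copies of a one-dimensional RWRE, each in its own environment, normalised so that $Q=I$ and $A=\beta^2I$, with $\beta\neq0$. They remain ordered as long as the joint walk is in $K=\{x_1<\dots<x_d\}$, where $p(I)=d(d-1)/2$. Theorem \ref{main} constructs the ordered walks in random environment, and their exponent satisfies
$$\frac{d(d-1)}4<\gamma\leq(1+\beta^2)\frac{d(d-1)}4.$$
\end{remark}

\begin{remark}
We have no closed formula for $\gamma$, but $r>\max\{2,\Lambda p(\Sigma)\}$ is enough in \eqref{moment}. The number $2\gamma$ there cannot be replaced by a smaller one, by the one-jump example of \cite{DW15}. Indeed, let $2<\alpha<2\gamma$ and let $z$ be interior to $\Cc$. If $\mu_1(tz+\Cc)\geq ct^{-\alpha}$ for large $t$, then a first step into $\sqrt n(\log n)z+\Cc$ gives $\Pq(\tau_x>n)\geq n^{-\alpha/2+o(1)}$. We do not treat the borderline case $r=2\gamma$.
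\end{remark}

The plan of transferring a Brownian result to the walk by coupling comes from \cite{DW15}, and translations into the cone were used for this purpose in \cite{DW19}. From \cite{MM18} we take the use of Kingman's theorem on a logarithmic time scale, and that of log-concavity. The new difficulty lies in the Brownian problem itself. In \cite{DW15} and \cite{HL22} the construction starts from an explicit Brownian harmonic function. Here the domain $K-W_t$ moves along a rough path and no such function is available. The one-dimensional FKG arguments of \cite{MM18} do not extend to a general cone either.

The proof runs as follows. In the $L^2$ spaces of the free Gaussian marginals, the killed transition operators are dominated by a single Mehler kernel, whatever the path $W$. This replaces a boundary Harnack inequality at every scale where a certain norm changes by a bounded factor, and most scales are of this kind. We deduce a bound that is uniform in the time horizon (Proposition \ref{uniform}), uniqueness of the harmonic function (Proposition \ref{unique}), and a ratio limit theorem (Proposition \ref{ratio}). We then replace the Brownian motion by the walk on one interval $[4^k,4^{k+1}]$ at a time. The relative errors decrease geometrically, and their sum turns the Brownian harmonic function into $V$.

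Section \ref{s2} deals with the Brownian motion, and Section \ref{s3} with the comparison on one interval. The two theorems are proved in Sections \ref{s4} and \ref{s5}. Two lemmas of a standard nature are proved in the Appendix.

The letters $c,C$ stand for positive finite constants whose values may change. They may depend on the environment and on fixed parameters, but never on time or space variables. The exponents $\kappa,\delta_0,\delta$ are deterministic. We write $x\wedge y:=\min\{x,y\}$.

\section{Quenched harmonic function for the Brownian motion}\label{s2}

By a linear change of coordinates, we assume $Q=I$ until the end of Section \ref{s4}.

\subsection{Killed kernels and Gaussian inequalities}

The set $\Cc$ is a closed convex cone. Write $x\preceq y$ if $y-x\in\Cc$, and call $f$ \textit{increasing} if $x\preceq y$ implies $f(x)\leq f(y)$. Since $0\in\overline K\setminus K$, the interior of $\Cc$ is contained in $K$, and $K\cap(-\Cc)=\emptyset$. Fix a vector $\ee$ such that the closed unit ball around $\ee$ lies in the interior of $\Cc$. Then
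\begin{equation}\label{order}
|z|\leq\rho\quad\Longrightarrow\quad-\rho\ee\preceq z\preceq\rho\ee .
\end{equation}
The ray from $x\in K$ in direction $\ee$ stays in $K$ and enters the interior of $\Cc$, so $K$ is connected.

For $s\geq t$, let $Y^{t,y}_s:=y+B_s-B_t+W_s-W_t$, and define
\begin{gather*}
P_{t,T}f(y):=\Eq\left[f(Y^{t,y}_T);\ Y^{t,y}_s\in K\text{ for all }s\in[t,T]\right],\\
u_T(t,y):=P_{t,T}1(y),\qquad q_T:=u_T(1,\ee).
\end{gather*}
We have $P_{s,t}P_{t,T}=P_{s,T}$, and $P_{t,T}$ preserves the class of non-negative increasing functions. For $t<T$, its density is a Gaussian density multiplied by the probability that a Brownian bridge plus a given continuous path stays in $K$. By the support theorem and Fatou's lemma, this density is positive and lower semicontinuous on $K\times K$. It is therefore bounded away from zero on compact subsets.

\begin{lemma}\label{gauss}
Let $\mathcal A$ be a measurable set of paths.

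$(1)$ If $\psi_0=0$ and $\|\psi\|^2:=\int|\psi'_t|^2dt<\infty$, then for all $\eps>0$,
$$\mathbb P(B+\psi\in\mathcal A)\leq\mathbb P(B\in\mathcal A)^{1/(1+\eps)}e^{\|\psi\|^2/(2\eps)}.$$

$(2)$ $\mathbf E\left[-\log\Pq(B+W\in\mathcal A)\right]\leq-\Lambda\log\mathbb P(B+W\in\mathcal A)$.

$(3)$ Let $N,N'$ be jointly Gaussian standard vectors with cross-covariance $I/2$, and put $D(x):=2^de^{|x|^2/10}$. Then $\mathbb ED(N)^2<\infty$ and
$$\left|\mathbb E[f(N')\mid N=x]\right|\leq D(x)\left(\mathbb Ef(N')^2\right)^{1/2}.$$
\end{lemma}

The proof is given in the Appendix.

Let $g_k$ be the quenched law of $B_{4^k}+W_{4^k}$, and let $\|\cdot\|_k$ be the norm of $L^2(g_k)$. Put
$$\hat W_k:=2^{-k}W_{4^k},\qquad D_k(y):=D(2^{-k}y-\hat W_k).$$
The scaling $W\mapsto(W_{4t}/2,t\geq0)$ preserves the law of $W$ and is ergodic. By the law of the iterated logarithm, $|\hat W_k|^2=O(\log k)$ a.s. Jensen's inequality and Lemma \ref{gauss} (3) give
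\begin{equation}\label{mehler}
\|P_{4^k,4^{k+1}}f\|_k\leq\|f\|_{k+1},\qquad|P_{4^k,4^{k+1}}f|\leq D_k\|f\|_{k+1}.
\end{equation}
The same bounds hold without killing. By the symmetry between $N$ and $N'$, they also hold for the adjoint operator, with $k$ and $k+1$ exchanged.

\subsection{The exponent and a uniform bound}

For $k\geq1$ and a Borel set $\Gamma$, let $\nu_k(\Gamma):=P_{1,4^k}\one_{2^k\Gamma}(\ee)$.

\begin{proposition}\label{exponent}
There is a constant $\gamma\in[0,\infty)$ such that, $\mathbf P$-a.s., $q_T=T^{-\gamma+o(1)}$, and
\begin{equation}\label{deep}
\nu_k(\rho_k\ee+\Cc)\geq4^{-\gamma k+o(k)}
\end{equation}
for every sequence $\rho_k\geq1$ with $\rho_k^2=o(k)$.
\end{proposition}

\begin{proof}
For $0\leq j<k$, put $Z_{j,k}:=P_{4^j,4^k}\one_{2^k\ee+\Cc}(2^j\ee)$. By monotonicity, $Z_{i,k}\geq Z_{i,j}Z_{j,k}$. The scaling of $W$ turns $Z_{j,k}$ into $Z_{j+1,k+1}$. Since $\mathbf EZ_{0,1}>0$, Lemma \ref{gauss} (2) shows that $\log Z_{0,1}$ is integrable. Kingman's subadditive ergodic theorem gives a constant $\gamma\in[0,\infty)$ with
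\begin{equation}\label{kingman}
\nu_k(\ee+\Cc)=Z_{0,k}=4^{-\gamma k+o(k)},\qquad\mathbf P\text{-a.s.}
\end{equation}

Let $\rho\geq0$ and $\psi_t:=\rho2^k\ee\,(t-1)/(4^k-1)$ for $t\in[1,4^k]$. A path that stays in $K$ still does so after $\psi$ is added, and $\|\psi\|^2\leq2\rho^2|\ee|^2$. Hence, by Lemma \ref{gauss} (1),
$$\nu_k(\Gamma)\leq\nu_k(\Gamma+\rho\ee)^{1/(1+\eps)}e^{\rho^2|\ee|^2/\eps}\qquad\text{for all }\eps>0.$$
The choice $\Gamma=\ee+\Cc$, $\rho=\rho_k-1$ gives \eqref{deep}. The choice $\Gamma=\{|x|\leq\rho_k\}$, $\rho=\rho_k+1$ gives, by \eqref{order},
\begin{equation}\label{ball}
\nu_k(\{|x|\leq\rho_k\})\leq4^{-\gamma k+o(k)}.
\end{equation}

As $q_{4^k}\geq Z_{0,k}$ and $q_T$ is monotone, it remains to bound $q_{4^k}$ from above. Fix $\eps\in(0,1)$. Let $J$ be the set of integers in $[(1-\eps)k,k]$, and $N_j:=2^{-j}(B_{4^j}-B_1)$. In each coordinate, the covariance of $N_i$ and $N_j$ lies in $[0,2^{-|i-j|}]$. So the covariance matrix of $(N_j,j\in J)$ has norm at most $3$, and $\mathbb E\exp(\sum_{J}|N_j|^2/12)\leq2^{d|J|/2}$. Since $|J|\geq\eps k$, for a large $L=L(\eps)\geq1$ we have
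$$\mathbb P(|N_j|>L\text{ for all }j\in J)\leq\left(2^{d/2}e^{-L^2/12}\right)^{|J|}\leq4^{-\gamma k}.$$
With $\rho_j:=L+2^{-j}|\ee+W_{4^j}-W_1|$, it follows from \eqref{ball} that
$$q_{4^k}\leq4^{-\gamma k}+\sum_{j\in J}\nu_j(\{|x|\leq\rho_j\})\leq4^{-\gamma(1-\eps)k+o(k)}.$$
We conclude by letting $\eps\to0$.
\end{proof}

The constant in the next bound does not depend on the horizon $T$. This is what allows us to go beyond logarithmic asymptotics.

\begin{proposition}\label{uniform}
For almost every environment and every $\eps>0$, there is $C$ such that
$$u_T(t,y)\leq Cq_T\,(1+t+|y|^2)^{\gamma+\eps}\qquad\text{for all }T\geq1,\ 0\leq t\leq T,\ y\in\R^d.$$
\end{proposition}

\begin{proof}
Extend the definition by $u_T(t,\cdot):=1$ for $t>T$. Then
\begin{equation}\label{two}
u_T(t,y)\leq\Eq u_T(s,Y^{t,y}_s)\quad(s\geq t),\qquad q_T\geq P_{1,s}[u_T(s,\cdot)](\ee)\quad(s\geq1).
\end{equation}
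Fix $T$, and put $a_j:=\|u_T(4^j,\cdot)\|_j\in(0,1]$ and $M:=4^{\gamma+\eps}$. Let $k\geq1$ maximise $M^{-k}a_k$. Then $a_{k+1}\leq Ma_k$, so that \eqref{two} and \eqref{mehler} give $u_T(4^k,\cdot)\leq Ma_kD_k$.

Choose $L\geq1$ with $M^2\,\mathbb E[D(N)^2;|N|>L]\leq1/2$. At least half of the integral defining $a_k^2$ then comes from $\{y:|2^{-k}y-\hat W_k|\leq L\}$. So $u_T(4^k,y)\geq a_k/2$ for some $y$ with $|y|\leq2^k\rho_k$, where $\rho_k:=L+|\hat W_k|$. As $u_T(4^k,\cdot)$ is increasing, the same inequality holds on all of $2^k(\rho_k\ee+\Cc)$. By \eqref{two} and \eqref{deep},
$$q_T\geq\tfrac12a_k\,\nu_k(\rho_k\ee+\Cc)\geq cM^{-k}a_k,$$
where $c$ depends on neither $k$ nor $T$. By the choice of $k$, we get $a_j\leq Cq_TM^j$ for every $j\geq1$.

Now let $j\geq1$ be the smallest integer with $4^j\geq4(t+|y-W_t|^2)$. The vector $2^{-j}Y^{t,y}_{4^j}-\hat W_j$ is Gaussian, with mean of norm at most $1/2$ and covariance $\sigma^2I$, $\sigma^2\in[3/4,1]$. Its density with respect to the standard Gaussian law is thus bounded in $L^2$ by a constant depending only on $d$. By \eqref{two} and the Cauchy--Schwarz inequality,
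$$u_T(t,y)\leq Ca_j\leq Cq_T(1+t+|y-W_t|^2)^{\gamma+\eps}.$$
Since $|W_t|^2\leq C(1+t)^{1+\eps}$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Uniqueness and the ratio limit theorem}

Let $\mathcal H$ be the set of functions $h:[0,\infty)\times\R^d\to[0,\infty)$, measurable in the second variable and bounded by a polynomial in $t$ and $|y|$, such that
$$h(t,\cdot)=P_{t,T}h(T,\cdot)\qquad\text{for all }0\leq t\leq T.$$
Such a function vanishes outside $K$. Since the kernels have positive densities, it is either identically zero or positive on $[0,\infty)\times K$.

The next statement is of Perron--Frobenius type; see \cite{MS13} for the general theory of positive random dynamical systems. We give a direct proof.

\begin{proposition}\label{unique}
For almost every environment, there is at most one $h\in\mathcal H$ with $h(1,\ee)=1$.
\end{proposition}

\begin{proof}
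For $h_1,h_2\in\mathcal H$, the function $P_{t,T}[(h_1\wedge h_2)(T,\cdot)]$ is non-increasing in $T$. We first show that, if neither $h_1$ nor $h_2$ is zero, then
\begin{equation}\label{overlap}
\lim_{T\to\infty}P_{1,T}[(h_1\wedge h_2)(T,\cdot)](\ee)>0.
\end{equation}

For $k\geq1$, let $\phi_k$ be the density of the measure $P_{1,4^k}(\ee,\cdot)$ with respect to $g_k$, and write $h_{i,k}:=h_i(4^k,\cdot)$. The function $\phi_1$ is bounded, and $\phi_{k+1}$ is the image of $\phi_k$ under the adjoint of $P_{4^k,4^{k+1}}$. By \eqref{mehler}, $\|\phi_k\|_k$ is non-increasing, and it is at least $q_{4^k}$. Likewise, $\|h_{i,k}\|_k$ is positive and non-decreasing, and it is at most $e^{Ck}$. For a monotone sequence lying between $e^{-Ck}$ and $e^{Ck}$, the indices where it changes by a factor exceeding $M$ have upper density at most $C/\log M$. Using also the ergodic theorem for $(\hat W_k)$, we find integers $M,L$ such that
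\begin{equation}\label{good}
\begin{gathered}
\|\phi_{k-1}\|_{k-1}\leq M\|\phi_k\|_k,\qquad|\hat W_k|\leq L,\qquad|\hat W_{k+1}|\leq L,\\
\|h_{i,k+2}\|_{k+2}\leq M\|h_{i,k+1}\|_{k+1}\quad(i=1,2)
\end{gathered}
\end{equation}
for a set of $k$ of lower density greater than $1/2$.

Let $\Gamma:=\{x\in K:|x|\leq n,\ \dist(x,K^c)\geq1/n\}$. By dominated convergence, we can choose the integer $n$ so large that
$$\int_{2^j(K\setminus\Gamma)}D_j^2\,dg_j=\frac{4^d}{(2\pi)^{d/2}}\int_{K\setminus\Gamma}e^{-3|x-\hat W_j|^2/10}\,dx\leq\frac1{2M^2}$$
whenever $|\hat W_j|\leq L$. Let $k$ satisfy \eqref{good}, and let $(f,j)$ be one of the pairs $(\phi_k,k)$, $(h_{i,k+1},k+1)$. Then $f$ vanishes outside $K$, and $f\leq MD_j\|f\|_j$ by \eqref{mehler}. Hence $\int_{2^j\Gamma}f^2dg_j\geq\|f\|_j^2/2$. As $D_j\leq C$ on $2^j\Gamma$, this implies $\int_{2^j\Gamma}f\,dg_j\geq c\|f\|_j$. In particular,
\begin{equation}\label{inside}
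\nu_k(\Gamma)\geq c\|\phi_k\|_k,\qquad\int_\Gamma h_{i,k+1}(2^{k+1}z)\,dz\geq c\|h_{i,k}\|_k.
\end{equation}

Let $\omega_k$ be the infimum, over $x,z\in\Gamma$, of the density at $z$ of the measure $P_{4^k,4^{k+1}}(2^kx,2^{k+1}dz)$. The sequence $(\omega_k)$ is positive, stationary and ergodic. For a small rational $c>0$, the set $\{k:\omega_k\geq c\}$ therefore has density greater than $1/2$. Infinitely many of its elements satisfy \eqref{good}. For these, \eqref{inside} gives $h_{i,k}\geq c\|h_{i,k}\|_k$ on $2^k\Gamma$, and then
$$P_{1,4^k}(h_{1,k}\wedge h_{2,k})(\ee)\geq c\min_i\|\phi_k\|_k\|h_{i,k}\|_k\geq c\min_i\int\phi_kh_{i,k}\,dg_k=c\min_ih_i(1,\ee).$$
This proves \eqref{overlap}. Only countably many ergodic averages were involved, so the exceptional set does not depend on $h_1,h_2$.

Suppose now that $h_1(1,\ee)=h_2(1,\ee)=1$, and put
$$h_0(t,\cdot):=\lim_{T\to\infty}P_{t,T}[(h_1\wedge h_2)(T,\cdot)].$$
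By dominated convergence, $h_0\in\mathcal H$. Since $h_0\leq h_1\wedge h_2$, the functions $h_1-h_0$ and $h_2-h_0$ also belong to $\mathcal H$. For this pair the limit in \eqref{overlap} is zero, so one of them vanishes. They agree at $(1,\ee)$, so both vanish, and $h_1=h_2$.
\end{proof}

\begin{proposition}[Ratio limit]\label{ratio}
For almost every environment, there is $h\in\mathcal H$ with $h(1,\ee)=1$. For every family of measurable functions $1\leq F_T\leq2$,
$$\lim_{T\to\infty}\frac{P_{t,T}F_T(y)}{P_{1,T}F_T(\ee)}=h(t,y)\qquad\text{for all }t\geq0,\ y\in\R^d.$$
\end{proposition}

\begin{proof}
Call the ratio $h_T(t,y)$. By Proposition \ref{uniform}, it is at most $C(1+t+|y|^2)^{\gamma+1}$. Every sequence of horizons tending to infinity thus has a subsequence along which $h_T(4^k,\cdot)$ converges weakly in $L^2(g_k)$ for each $k$. For $t<4^k$, the measure $P_{t,4^k}(y,\cdot)$ has a density in $L^2(g_k)$. So $h_T(t,y)=P_{t,4^k}[h_T(4^k,\cdot)](y)$ converges for all $t,y$ along this subsequence. By dominated convergence the limit belongs to $\mathcal H$, and it equals $1$ at $(1,\ee)$. By Proposition \ref{unique}, it depends neither on the subsequence nor on $(F_T)$.
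\end{proof}

\section{Coupling and comparison on one interval}\label{s3}

In this section \eqref{moment} is in force, and $m$ ranges over $\{4^k:k\geq1\}$.

\subsection{A quenched coupling}

For $0\leq t\leq7m$, put
$$U_t:=B_{m+t}-B_m+W_{m+t}-W_m,\qquad\tilde U_t:=S_{m+\lfloor t\rfloor}-S_m.$$

\begin{lemma}\label{coupling}
There is $\kappa\in(0,1/2)$ such that, for almost every environment and every $m$, the quenched laws of $U$ and $\tilde U$ admit a coupling with
$$\Eq\sup_{t\leq7m}|U_t-\tilde U_t|\leq Cm^{1/2-2\kappa},\qquad\Eq\sup_{t\leq7m}\left(|U_t|+|\tilde U_t|\right)^r\leq C(\sqrt m\log m)^r.$$
\end{lemma}

The proof is given in the Appendix.

Fix $a$ with $\max\{2,2\gamma\}<a<r$, and define the weights
$$w_t(y):=(1+|y|/\sqrt t)^a.$$
They decrease in $t$ and satisfy $w_t(y+z)\leq w_t(y)w_t(z)$. By H\"older's inequality, for any event $E$ and any $t\leq7m$,
\begin{equation}\label{holder}
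\Eq\left[w_m(y+U_t)+w_m(y+\tilde U_t);E\right]\leq C(\log m)^aw_m(y)\,\Pq(E)^{1-a/r}.
\end{equation}

\subsection{Comparison of the killed kernels}

\begin{lemma}\label{continuity}
There is $\delta_0\in(0,\kappa]$ such that the following holds for almost every environment. If $2m\leq n\leq8m$, $F$ is measurable with $0\leq F\leq w_m$, and $|y-y'|\leq m^{1/2-\kappa}$, then
$$|P_{m,n}F(y)-P_{m,n}F(y')|\leq Cm^{-\delta_0}w_m(y).$$
\end{lemma}

\begin{proof}
Put $\rho:=m^{1/2-\kappa/4}$ and $\ell:=m^{1-\kappa}$, and consider the events
$$E_1:=\{3\rho\ee+U_t\notin-\Cc\text{ for all }t\leq m\},\qquad E_2:=\Big\{\sup_{t\leq\ell}|U_t|\geq\rho\Big\}.$$
Under $\mathbb P$, the process $U$ is a Brownian motion with covariance $\Sigma$. By scaling and \eqref{BS}, applied to the Lipschitz cone $\R^d\setminus(-\Cc)$, the probability $\mathbb P(E_1)$ decays like a negative power of $m$. By Doob's inequality, $\mathbb P(E_2)\leq Cm^{-\kappa/2}$. Markov's inequality and the Borel--Cantelli lemma give a deterministic $\kappa'\in(0,\kappa/2]$ such that, a.s., $\Pq(E_1\cup E_2)\leq Cm^{-\kappa'}$ for all $m$.

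We claim that $\pi:=P_{m,n}(y,\cdot)$ and $\pi':=P_{m,n}(y',\cdot)$ satisfy $\|\pi-\pi'\|\leq Cm^{-\kappa'}$ in total variation. Suppose first that $|y-z|\leq2\rho$ for some $z\notin K$. Then $y,y'\preceq z+3\rho\ee$. Survival from $y$ or from $y'$ forces $z+3\rho\ee+U_t\in K$ for all $t\leq m$, which implies $E_1$. So both measures have mass at most $\Pq(E_1)$.

Otherwise, $y$ and $y'$ are at distance more than $\rho$ from $K^c$. Ignoring the killing during $[m,m+\ell]$ then changes each measure by at most $\Pq(E_2)$. The Gaussian laws of $y+U_\ell$ and $y'+U_\ell$ are at distance at most $|y-y'|/\sqrt\ell\leq m^{-\kappa/2}$. The Markov property now proves the claim.

Finally, by H\"older's inequality and Lemma \ref{coupling},
\begin{align*}
\Big|\int F\,d(\pi-\pi')\Big|&\leq\Big(\int w_m^{r/a}\,d(\pi+\pi')\Big)^{a/r}\|\pi-\pi'\|^{1-a/r}\\
&\leq C(\log m)^aw_m(y)\,m^{-\kappa'(1-a/r)}.\qedhere
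\end{align*}
\end{proof}

For integers $0\leq j\leq n$, the killed kernel of the walk is
$$R_{j,n}f(y):=\Eq\left[f(y+S_n-S_j);\ y+S_i-S_j\in K\text{ for all }j\leq i\leq n\right].$$
Call $f$ \textit{$m$-regular} if $0\leq f\leq w_m$, and $|f(y)-f(y')|\leq m^{-\delta_0}w_m(y)$ whenever $|y-y'|\leq m^{1/2-\kappa}$.

\begin{proposition}\label{block}
There is $\delta>0$ such that, for almost every environment, all integers $n\in[2m,8m]$ and all $m$-regular $f$,
$$|R_{m,n}f-P_{m,n}f|\leq Cm^{-\delta}w_m.$$
\end{proposition}

\begin{proof}
Let $\sigma:=m^{1/2-\kappa}/(1+|\ee|)$ and $G:=\{\sup_{t\leq7m}|U_t-\tilde U_t|\leq\sigma\}$. By Lemma \ref{coupling}, $\Pq(G^c)\leq Cm^{-\kappa}$. On $G$, by \eqref{order},
$$y-\sigma\ee+U_t\preceq y+\tilde U_t\preceq y+\sigma\ee+U_t\qquad\text{for all }t\leq7m,$$
and the middle point is within $m^{1/2-\kappa}$ of the other two. In particular, survival of any of these three paths implies survival of the next. Using the regularity of $f$ on $G$ and \eqref{holder}, we obtain
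$$P_{m,n}f(y-\sigma\ee)-\eta_mw_m(y)\leq R_{m,n}f(y)\leq P_{m,n}f(y+\sigma\ee)+\eta_mw_m(y),$$
where $\eta_m:=C(\log m)^a(m^{-\delta_0}+m^{-\kappa(1-a/r)})$. By Lemma \ref{continuity}, $P_{m,n}f(y\pm\sigma\ee)$ differs from $P_{m,n}f(y)$ by at most $Cm^{-\delta_0}w_m(y)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

By Proposition \ref{ratio}, $\Pq(\tbm>T)/q_T\to h(0,x_0)\in(0,\infty)$. So Proposition \ref{exponent} gives \eqref{gamma}, and $\gamma$ depends on neither $x_0$ nor $\ee$.

Assume \eqref{moment} from now on. We fix an environment for which the results of Sections \ref{s2} and \ref{s3} hold, and a number $\eps\in(0,\delta/4)$ with $2(\gamma+\eps)\leq a$. We also fix a Lipschitz function $f$ with $1\leq f\leq2$, and put
$$F_n(y):=f(y/\sqrt n),\qquad q^f_n:=P_{1,n}F_n(\ee)\in[q_n,2q_n].$$

\subsection{An a priori bound for the walk}

\begin{lemma}\label{weights}
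For $4\leq t\leq n$,
$$P_{t,n}F_n\leq Cq_nt^{\gamma+\eps}w_t,\qquad P_{t,n}w_n\leq Cn^{\eps-\gamma}t^\gamma w_t.$$
\end{lemma}

\begin{proof}
The first bound follows from Proposition \ref{uniform}. For the second, put $N:=(B_n-B_t)/\sqrt n$. As $|W_n-W_t|\leq C\sqrt n\log n$, we have
$$w_n(Y^{t,y}_n)\leq C\left[(|y|/\sqrt n)^a+(\log n)^a+|N|^a\one_{\{|N|>\log n\}}\right].$$
Therefore
$$P_{t,n}w_n(y)\leq C(t/n)^{a/2}w_t(y)+C(\log n)^au_n(t,y)+Cn^{-\gamma}.$$
Here $a/2>\gamma$, and $u_n(t,y)\leq Cn^{\eps/2-\gamma}t^\gamma w_t(y)$ by Propositions \ref{exponent} and \ref{uniform}.
\end{proof}

For an integer $n\geq8$, define $J=J(n)$ by $2\cdot4^J\leq n<8\cdot4^J$. Introduce the operators
\begin{gather*}
\mathcal E_{k,n}:=(R_{4^k,4^{k+1}}-P_{4^k,4^{k+1}})P_{4^{k+1},n}\quad(1\leq k<J),\\
\mathcal E_{J,n}:=R_{4^J,n}-P_{4^J,n}.
\end{gather*}
For $1\leq i\leq J$, we have the telescoping identity
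\begin{equation}\label{telescope}
R_{4^i,n}=P_{4^i,n}+\sum_{k=i}^JR_{4^i,4^k}\,\mathcal E_{k,n}.
\end{equation}

\begin{lemma}\label{apriori}
For $1\leq k\leq J$,
\begin{equation}\label{errors}
|\mathcal E_{k,n}F_n|\leq Cq_n4^{k(\gamma+\eps-\delta)}w_{4^k},\qquad|\mathcal E_{k,n}w_n|\leq Cn^{\eps-\gamma}4^{k(\gamma-\delta)}w_{4^k}.
\end{equation}
Moreover, for all $1\leq i\leq j$,
\begin{equation}\label{mass}
R_{4^i,4^j}w_{4^j}\leq C4^{j(\eps-\gamma)}4^{i\gamma}w_{4^i}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m:=4^k$. Let $(F,L)$ be either $(F_n,q_nm^{\gamma+\eps})$ or $(w_n,n^{\eps-\gamma}m^\gamma)$. If $k<J$, then $8m\leq n$. By Lemma \ref{weights}, both $P_{4m,n}F$ and $P_{8m,n}F$ are at most $CLw_{4m}$. Apply Lemma \ref{continuity}, at the scale $4m$, to $P_{4m,n}F=P_{4m,8m}(P_{8m,n}F)$. It shows that $P_{4m,n}F/(CL)$ is $m$-regular. If $k=J$, then $L\geq c$ by Proposition \ref{exponent}, and $F/C$ is $m$-regular because $\delta_0\leq\kappa$. In both cases, Proposition \ref{block} gives \eqref{errors}.

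Fix $i$ and $y$, and let $z_j:=4^{j(\gamma-\eps)}R_{4^i,4^j}w_{4^j}(y)$. For $j>i$ we have $J(4^j)=j-1$. Applying \eqref{telescope} to $w_n$ with $n=4^j$, we get from Lemma \ref{weights} and \eqref{errors} that
$$z_j\leq C4^{i\gamma}w_{4^i}(y)+C\sum_{k=i}^{j-1}4^{k(\eps-\delta)}z_k.$$
This also holds for $j=i$. Since $\sum_k4^{k(\eps-\delta)}<\infty$, the discrete Gronwall inequality yields \eqref{mass}.
\end{proof}

\subsection{The harmonic function and the limit theorems}

\begin{lemma}\label{limit}
For all $j\geq0$ and $y\in\R^d$, the limit
$$\tilde V(j,y):=\lim_{n\to\infty}R_{j,n}F_n(y)/q^f_n$$
exists, is finite, and does not depend on $f$. We have $\tilde V(j,\cdot)=R_{j,j+1}\tilde V(j+1,\cdot)$, and $\tilde V(0,\cdot)>0$ on $\rho\ee+\Cc$ for some $\rho>0$.
\end{lemma}

\begin{proof}
First let $j=4^i$ with $i\geq1$. Apply \eqref{telescope} to $F_n$ and divide by $q^f_n$. By \eqref{errors} and \eqref{mass}, the $k$-th term of the sum is bounded, uniformly in $n$, by
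\begin{equation}\label{term}
C4^{k(2\eps-\delta)}4^{i\gamma}w_{4^i}(y),
\end{equation}
which is summable in $k$. For fixed $k$, the functions $P_{4^{k+1},n}F_n/q^f_n$ converge to $h(4^{k+1},\cdot)$ by Proposition \ref{ratio}. By Lemma \ref{weights} they are dominated by a multiple of $w_1$, which is integrable for all our kernels since $a<r$. Dominated convergence gives
$$\tilde V(4^i,\cdot)=h(4^i,\cdot)+\sum_{k\geq i}R_{4^i,4^k}\left(R_{4^k,4^{k+1}}-P_{4^k,4^{k+1}}\right)h(4^{k+1},\cdot),$$
and the right-hand side does not involve $f$. Summing \eqref{term}, we also find
\begin{equation}\label{close}
|\tilde V(m,\cdot)-h(m,\cdot)|\leq Cm^{\gamma+2\eps-\delta}w_m,\qquad m=4^i.
\end{equation}

For a general $j$, take $m=4^i>j$ and write $R_{j,n}=R_{j,m}R_{m,n}$. By \eqref{term} and Lemma \ref{weights}, the functions $R_{m,n}F_n/q^f_n$, $n\geq2m$, are dominated by a multiple of $w_1$. So the limit exists and equals $R_{j,m}\tilde V(m,\cdot)$. The harmonic property follows from $R_{j,m}=R_{j,j+1}R_{j+1,m}$.

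It remains to prove positivity. We have $1=P_{1,m}[h(m,\cdot)](\ee)$. As $h$ has polynomial growth, the contribution of $\{|y|>\sqrt m\log m\}$ to this integral tends to zero. The total mass of $P_{1,m}(\ee,\cdot)$ is $q_m$. Hence, for every large $m=4^i$, there is $y$ with
$$|y|\leq\sqrt m\log m,\qquad h(m,y)\geq\frac1{2q_m}\geq m^{\gamma-\eps}.$$
Since $3\eps<\delta$, \eqref{close} shows that $\tilde V(m,y)>0$ once $m$ is large enough. Fix such $m$ and $y$. Choose $\rho$ so that the event $\{\max_{j\leq m}|S_j|<\rho-|y|\}$ has positive quenched probability. If $x\succeq\rho\ee$, then on this event $\tau_x>m$ and $x+S_m\succeq y$. Taking $f=1$ shows that $\tilde V(m,\cdot)$ is increasing. Therefore $\tilde V(0,x)=R_{0,m}[\tilde V(m,\cdot)](x)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(1)$--$(3)$]
Put $V:=\tilde V/h(0,x_0)$. Part (1) is contained in Lemma \ref{limit}. By that lemma and Proposition \ref{ratio},
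\begin{equation}\label{final}
\frac{R_{j,n}F_n(x)}{P_{0,n}F_n(x_0)}\longrightarrow V(j,x).
\end{equation}
The case $j=0$, $f=1$ is part (2).

Let $V(0,x)>0$. On $\sigma(S_j,j\leq m)$, the density of $\Pq(\,\cdot\mid\tau_x>n)$ with respect to $\Pq$ is
$$\one_{\{\tau_x>m\}}\frac{R_{m,n}1(x+S_m)}{R_{0,n}1(x)}.$$
By \eqref{final}, it converges to $\one_{\{\tau_x>m\}}V(m,x+S_m)/V(0,x)$, which has mean one by part (1). Scheff\'e's lemma gives convergence in total variation. Finally, divide \eqref{final}, with $j=0$, by the same relation for $f=1$. We see that the ratio of the two conditional expectations in (3) tends to one. Both lie in $[1,2]$, so their difference tends to zero. A general bounded Lipschitz function is an affine function of one with values in $[1,2]$.
\end{proof}

\section{Proof of Theorem \ref{compare}}\label{s5}

For a Brownian motion $Y$, write $\bar Y_s:=e^{-s/2}Y_{e^s}$ for the associated stationary Ornstein--Uhlenbeck process. Put
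$$\pi_n:=\Pq(\bar B_s+\bar W_s\in K\text{ for all }s\in[0,n])=\Eq\,u_{e^n}(1,B_1+W_1).$$
By Propositions \ref{uniform} and \ref{ratio}, $\pi_n/q_{e^n}$ has a positive finite limit. Thus
\begin{equation}\label{OU}
\pi_n=e^{-\gamma n+o(n)},\qquad\mathbf P\text{-a.s.}
\end{equation}

We use the following standard facts. The semigroup of such an Ornstein--Uhlenbeck process, killed on leaving a connected open set, is self-adjoint in $L^2$ of the stationary law. Its kernel is positive and is dominated by the Mehler kernel, which is Hilbert--Schmidt. So minus its generator has discrete spectrum. The lowest eigenvalue is simple, and it is the only one with a positive eigenfunction.

\subsection{Comparison with the annealed exponent}

\begin{proof}[Proof of Theorem \ref{compare} $(1)$]
By Fatou's lemma, Lemma \ref{gauss} (2) and \eqref{BS},
$$\gamma\leq\liminf_{T\to\infty}\frac{\mathbf E[-\log\Pq(\tbm>T)]}{\log T}\leq\frac{\Lambda p(\Sigma)}2.$$

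For the lower bound we use constrained annealing, an idea that goes back to Morita \cite{Mor64}. Choose coordinates in which $\Sigma=I$, and put $H:=\ran A$ and $p:=p(\Sigma)$. Then $Y:=B+W$ is a standard Brownian motion. The process $Z:=W-AY$ is a Brownian motion independent of $Y$. Its covariance $A-A^2$ is non-degenerate on $H$, because $I-A=Q$ is positive definite.

Let $-\mathcal L$ be the generator of $(\bar Y,\bar Z)$ killed on leaving $K\times H$. Let $v$ be the positive harmonic function of degree $p$ on $K$, extended by zero. The process $v(Y_t)$, stopped on leaving $K$, is a martingale. So $(y,z)\mapsto v(y)$ is a positive eigenfunction of $\mathcal L$, with eigenvalue $p/2$. Denote by $\mathbb P^*$ the probability with density proportional to $v(Y_1)^2$ with respect to $\mathbb P$.

Let $F$ be bounded and measurable on $H$. By first-order perturbation of a simple isolated eigenvalue \cite[Chapter VII]{Kato}, the lowest eigenvalue of $\mathcal L+\theta F(Ay+z)$ is
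$$\lambda_\theta=p/2+\theta\,\mathbb E^*F(W_1)+O(\theta^2)\qquad\text{as }\theta\to0.$$
The Feynman--Kac formula gives
$$\mathbf E\Big[\pi_n\exp\Big(-\theta\int_0^nF(\bar W_s)\,ds\Big)\Big]\leq e^{-\lambda_\theta n}.$$
Combining Markov's inequality, the Borel--Cantelli lemma, the ergodic theorem and \eqref{OU}, we get
$$\gamma\geq\lambda_\theta-\theta\,\mathbb EF(W_1)=\frac p2+\theta\left(\mathbb E^*F(W_1)-\mathbb EF(W_1)\right)+O(\theta^2).$$
Hence $\gamma\geq p/2$. Since $\theta$ may have either sign, equality forces $W_1=AY_1+Z_1$ to have the same law under $\mathbb P$ and $\mathbb P^*$.

Suppose that it does. Under both measures $Z_1$ is independent of $Y_1$, with the same nowhere vanishing characteristic function. So $AY_1$ has the same law under both, and hence so does the orthogonal projection of $Y_1$ on $H$. Writing $N$ for the projection of $Y_1$ on $H^\perp$, we conclude that the continuous function $\varrho(z):=\mathbb E\,v(z+N)^2$ is a positive constant on $H$.

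Now take $z\in H\setminus\partial K$ and let $L\to\infty$. If $z\in K$, then $\varrho(Lz)=L^{2p}\,\mathbb E\,v(z+N/L)^2\to\infty$. If $z\notin\overline K$, then $v(Lz+N)\leq C|N|^p\one_{\{|N|\geq cL\}}$, so $\varrho(Lz)\to0$. Both are impossible, and therefore $H\subset\partial K$.
\end{proof}

\subsection{Convex cones}

\begin{proof}[Proof of Theorem \ref{compare} $(2)$]
Recall that $\Cc=\overline K$. If $\ran A\subset\partial K$, then $\pm W_t\in\Cc$, so $K-W_t=K$ for all $t$. Thus $\tbm$ does not depend on $W$, and the three exponents coincide.

Suppose that $\ran A\not\subset\partial K$. In view of part (1), we only need $\gamma>p(Q)/2$. Since $K\cap(-\overline K)=\emptyset$, there is $z_*\in\ran A\setminus\overline K$. Choose coordinates in which $Q=I$. Let $\lambda(z)\geq0$ be the lowest eigenvalue for $\bar B$ killed on leaving $K-z$. As above, $\lambda(0)=p(Q)/2$. By the spectral theorem,
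$$\lambda(z)=-\lim_{n\to\infty}\frac1n\log\mathbb P(\bar B_s+z\in K\text{ for all }s\in[0,n]).$$
The probability on the right is log-concave in $z$, by Pr\'ekopa's theorem \cite{Pre73} that marginals of log-concave functions are log-concave, and finite-dimensional approximation. So $\lambda$ is a finite convex function, and in particular it is continuous. Also, $e^{-\lambda(Lz_*)}$ is at most the Hilbert--Schmidt norm of the Mehler kernel at time $1$ restricted to $(K-Lz_*)^2$. The distance from $K-Lz_*$ to the origin tends to infinity with $L$, so $\lambda(Lz_*)\to\infty$.

We claim that
\begin{equation}\label{frozen}
\gamma\geq\mathbf E\lambda(W_1).
\end{equation}
For $\eta>0$, put $I_j:=[j\eta,(j+1)\eta]$ and $z_j:=\bar W_{j\eta}+\ee\sup_{s\in I_j}|\bar W_s-\bar W_{j\eta}|$. By \eqref{order}, $\bar W_s\preceq z_j$ for $s\in I_j$. So the event defining $\pi_{n\eta}$ forces $\bar B$ to stay in $K-z_j$ during $I_j$, for each $j<n$. Multiplying the norms of the corresponding killed semigroups, we obtain
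$$\pi_{n\eta}\leq\exp\Big(-\eta\sum_{j<n}\lambda(z_j)\Big).$$
The ergodic theorem and \eqref{OU} give $\gamma\geq\mathbf E\lambda(z_0)$. Letting $\eta\to0$ and using Fatou's lemma, we get \eqref{frozen}.

By Jensen's inequality, $\mathbf E\lambda(W_1)\geq\lambda(0)$. The law of $W_1$ has support $\ran A$, so equality would make $\lambda$ affine on this subspace. Being non-negative, it would be constant there, which contradicts $\lambda(Lz_*)\to\infty$.
\end{proof}

\subsection{A non-convex cone}

\begin{proof}[Proof of Theorem \ref{compare} $(3)$]
For $\eta>0$, let
$$K_\eta:=\{(x',x_d)\in\R^{d-1}\times\R:|x'|>\eta x_d\},\qquad p_\eta:=p(K_\eta,I)>0.$$
The complement of $K_\eta$ is a closed circular cone, so $K_\eta$ is a Lipschitz cone. The number $p_\eta(p_\eta+d-2)$ is the lowest Dirichlet eigenvalue of the unit sphere with a cap of radius $\arctan\eta$ removed. For small $\eta$, take a test function which vanishes on this cap, equals $1$ outside the concentric cap of radius $2\eta$, and has gradient $O(1/\eta)$. It gives $p_\eta=O(\eta^{d-3})$.

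For $d\geq6$, it follows that $4^jp_{2^{-j}}\to0$. This sequence is positive, so it must decrease at some step. In other words, $4p_{\eta/2}<p_\eta$ for some $\eta=2^{-j}$. Take $K=K_\eta$, $Q=I$ and $A=\mathrm{diag}(3,\dots,3,0)$. Then $\Lambda=4$ and $\Sigma^{-1/2}K_\eta=K_{\eta/2}$. By part (1),
\[2\gamma\leq4p_{\eta/2}<p_\eta=p(Q).\qedhere\]
\end{proof}

\section*{Appendix}

\noindent{\it Proof of Lemma \ref{gauss}.}
$(1)$ By the Cameron--Martin formula,
$$\mathbb P(B+\psi\in\mathcal A)=\mathbb E\Big[\exp\Big(\int\psi'\cdot dB-\frac{\|\psi\|^2}2\Big);B\in\mathcal A\Big].$$
Apply H\"older's inequality with exponents $1+1/\eps$ and $1+\eps$.

$(2)$ We use the following case of Borell's reverse hypercontractive inequality \cite{Bor82}. If $N,N'$ are jointly Gaussian standard vectors with cross-covariance $\rho I$, $0\leq\rho<1$, and $f>0$ is bounded, then
$$\mathbb E\log\mathbb E[f(N')\mid N]\geq\frac1{1-\rho^2}\log\mathbb Ef(N')^{1-\rho^2}.$$
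The inequality does not involve the dimension. For $f$ bounded away from zero, it therefore extends by martingale approximation to two Brownian motions with correlation $\rho$.

Since $\Sigma/\Lambda\leq Q$, we can write $B=B'+B''$ with independent Brownian motions, $B'$ having covariance $\Sigma/\Lambda$. Then $W':=W+B''$ has covariance $(1-1/\Lambda)\Sigma$. After standardisation, $W'$ and $B+W=B'+W'$ have correlation $\rho$, where $1-\rho^2=1/\Lambda$. For $f:=\one_{\mathcal A}+\eta$, Jensen's and Borell's inequalities give
$$\mathbb E\log\mathbb E[f(B+W)\mid W]\geq\mathbb E\log\mathbb E[f(B+W)\mid W']\geq\Lambda\log\mathbb Ef(B+W)^{1/\Lambda}.$$
In the first step we used that conditioning $f(B+W)$ on $W'$ or on $(W,B'')$ gives the same result. Now let $\eta\downarrow0$.

$(3)$ The conditional law of $N'$ given $N=x$ is Gaussian, with mean $x/2$ and covariance $3I/4$. A Gaussian integration shows that its density with respect to the standard law has squared $L^2$ norm $(16/15)^{d/2}e^{|x|^2/5}\leq D(x)^2$. Apply the Cauchy--Schwarz inequality. Finally, $\mathbb ED(N)^2<\infty$ because $1/5<1/2$.
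\qed

\bigskip

\noindent{\it Proof of Lemma \ref{coupling}.}
We first recall a consequence of Lindeberg's method. Let $\zeta_1,\dots,\zeta_n$ be independent centred vectors, and $L:=\sum_i\mathbb E|\zeta_i|^b$. Then $\sum_i\zeta_i$ can be coupled with a centred Gaussian vector of the same covariance, with mean distance at most $CL^{1/b}$.

Indeed, let $f$ be $1$-Lipschitz, and $f_\eta:=\mathbb Ef(\cdot+\eta N)$ with $N$ standard Gaussian. Then $|f-f_\eta|\leq C\eta$, and the second and third derivatives of $f_\eta$ are $O(\eta^{-1})$ and $O(\eta^{-2})$. As $2<b\leq3$, the remainder in the second-order Taylor expansion of $f_\eta$, for an increment $z$, is at most $C\eta^{1-b}|z|^b$. Replace the $\zeta_i$ one by one with centred Gaussian vectors of the same covariance, whose $b$-th moments are at most $C\mathbb E|\zeta_i|^b$. The expectation of $f$ changes by at most $C\eta+C\eta^{1-b}L$. It remains to take $\eta=L^{1/b}$ and use Kantorovich--Rubinstein duality.

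Put $\zeta_j:=X_j-\Eq X_j$, and recall that $Q=I$. By the law of large numbers, the Marcinkiewicz--Zygmund law with exponent $b/2$, and \eqref{strong}, almost every environment satisfies
\begin{gather*}
\sum_{j\leq n}\Eq\left(|\zeta_j|^b+|\zeta_j|^r\right)=O(n),\qquad\sum_{j\leq n}\Cov_\xi(X_j)=nI+O(n^{2/b}),\\
\sup_{t\leq n}|\Eq S_{\lfloor t\rfloor}-W_t|=O(n^{1/b}).
\end{gather*}
The second bound of the lemma follows from the inequalities of Rosenthal and Doob for the centred parts, and from the law of the iterated logarithm for $W$. For the first bound, the quenched means of $U$ and $\tilde U$ differ by $O(m^{1/b})$, so it is enough to couple the partial sums of $(\zeta_j)$ with $B$.

Let $\theta:=\frac12(\frac12-\frac1b)$ and $\ell:=\lceil m^{1-\theta}\rceil$. Cover $(m,8m]$ with at most $8m^\theta$ consecutive blocks of length $\ell$, all contained in $(m,9m]$. The covariance $M$ of the sum of the $\zeta_j$ over one block satisfies
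$$\|M^{1/2}-\sqrt\ell\,I\|\leq\|M-\ell I\|^{1/2}\leq Cm^{1/b}.$$
By the Lindeberg bound, this sum can therefore be coupled with the increment of $B$ over the block, with mean distance at most $Cm^{1/b}$. Do this independently in each block, and complete both paths using their conditional laws given the block increments. The expected maximal error at the endpoints of the blocks is at most $Cm^{\theta+1/b}=Cm^{1/2-\theta}$.

Since $m^{2/b}\leq\ell$, the inequalities of Rosenthal and Doob bound the $b$-th moment of the oscillation of either path within a block by $C\ell^{b/2}$. The largest of these oscillations thus has mean at most
$$C(m^\theta\ell^{b/2})^{1/b}\leq Cm^{1/2-2\theta^2}.$$
The lemma follows with $\kappa:=\theta^2$.
\qed

\end{document}
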